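\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\an}{{\mathbb A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Class number formulas for ternary forms]{Class number formulas for integral ternary quadratic forms and Fermat primes}
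\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E20, 11E41; Secondary 11R29}
\keywords{Ternary quadratic forms, representation numbers, class numbers, Fermat primes}

\begin{abstract}
A positive definite ternary quadratic form is called {\it exact} on a set of integers if its representation numbers there equal the average over its genus. They are then given by class numbers, as in Gauss's theorem on three squares. Let $N$ be a product of an odd number of distinct primes. We prove that some classic form, anisotropic precisely at the primes dividing $N$, is exact on an arithmetic progression through a locally represented square free integer prime to $30$ if and only if $\varphi(N)$ divides $3\cdot 2^k$ for some $k$. We also prove that only finitely many primitive forms are exact on some progression $a+M\z$ with $\gcd(a,M)$ given. Finally, we study the classification of strongly $s$-regular forms, which are the forms exact on the squares. Such a form with discriminant three times a square exists if and only if every odd prime factor of $N$ is a Fermat prime.
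\end{abstract}

\maketitle

\section{Introduction}

Consider a positive definite ternary quadratic form
$$
f(x_1,x_2,x_3)=\sum_{1\le i,j\le 3}a_{ij}x_ix_j \qquad (a_{ij}=a_{ji})
$$
with discriminant $df=\det(a_{ij})$. All forms in this introduction are {\it primitive}, meaning that their values on $\z^3$ generate the ideal $\z$. We call $f$ {\it classic} if all $a_{ij}$ are integers. Let $N(f)$ be the product of the primes at which $f$ is anisotropic. The number of these primes is odd, and $N(f)$ determines $f$ over $\q$ up to scaling.

Write $r(n,f)$ for the number of integral solutions of $f(x)=n$, and $r(n,\gen(f))$ for the average of $r(n,f')$ over the classes $f'$ in the genus of $f$, with weights proportional to $1/|O(f')|$. The Minkowski--Siegel formula expresses this average as the class number of $\q(\sqrt{-n\,df})$ times elementary local factors. We say that $f$ is {\it exact} on a set $\mathcal A$ of integers if
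$$
r(n,f)=r(n,\gen(f))\quad\text{for all positive } n\in\mathcal A,
$$
and these numbers are not all zero. Thus an exact form has, on $\mathcal A$, a closed formula like that of Gauss for $x^2+y^2+z^2$. The subject of this article is the question of which forms have such a formula.

A form of class number one is exact on $\z$. There are finitely many of these (see \cite{wa} and \cite[Theorem 25.4.6]{vo}), and they have
$$
N(f)\in\{2,3,5,7,13,30,42,70,78\}.
$$
Explicit formulas for genus averages are given in \cite{kkv} and \cite{lwz}. For particular forms, identities valid on residue classes go back to Jones and Pall \cite{jp}; see also Bringmann and Kane \cite{bk}.

For the set of squares, the question starts from a formula of Hurwitz and a conjecture of Cooper and Lam \cite{cl}, proved by Kim and Oh \cite{ko1}. A form $f$ that represents a nonzero square is {\it strongly $s$-regular} if
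\begin{equation}\label{hurwitz}
r(n_1^2n_2^2,f)=r(n_1^2,f)\prod_{p^{\lambda}\| n_2}\left(\frac{p^{\lambda+1}-1}{p-1}-\left(\frac{-df}p\right)\frac{p^{\lambda}-1}{p-1}\right)
\end{equation}
whenever $n_1$ is composed of primes dividing $8df$ and $n_2$ is prime to $8df$. This is equivalent to exactness on the squares (Lemma \ref{sreg}). Kim and Oh \cite{ko2} showed that finitely many such forms have a given least represented square, and found the $207$ that represent one. The problem of classifying all of them is raised in \cite{ko2} and \cite{ko3}.

In this article, we first determine the values of $N(f)$ that occur for arithmetic progressions. Let $N$ be a product of an odd number of distinct primes. We prove in Theorem \ref{main} that {\it there is a classic form $f$ with $N(f)=N$ which is exact on some progression $a+M\z$, where $a$ is a square free integer prime to $30$ represented by $\gen(f)$, if and only if
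$$
\varphi(N) \text{ divides } 3\cdot 2^k \text{ for some } k.
$$}
For example, such formulas exist for $N=17$, $97$, $257$ and $65537$. None exists for $N=11$, $19$, $23$ or $29$, whatever the discriminant and the modulus may be. Some hypothesis at small primes is necessary (Remark \ref{nineteen}). We also prove in Theorem \ref{finite} that {\it for each $g$, only finitely many classes of forms are exact on some progression $a+M\z$ with $\gcd(a,M)=g$}. Here the modulus is arbitrary, and no hypothesis at small primes is made.

We then turn to squares. Let $V$ be a positive definite ternary space over $\q$ that represents one. Let $N=N(V)$, let $\delta$ be the square free part of its discriminant, let $h$ be the class number of $\q(\sqrt{-\delta})$, and put
\begin{equation}\label{mu}
\mu(V)=\prod_{p\mid N}(p-1)\prod_{p\mid\delta,\ p\nmid N}(p+1).
\end{equation}
Theorem \ref{squares} shows that {\it $V$ carries a strongly $s$-regular form if $\mu(V)\mid 3\cdot2^k$ for some $k$, and only if $\mu(V)\mid 3\cdot 2^kh$ for some $k$}. This decides the question whenever $\mu(V)$ and $h$ have no common odd prime factor. For the other spaces a gap remains between the two conditions. When $\delta=3$, the criterion says that $\varphi(N)$ is a power of two, which is the condition for the regular $N$-gon to be constructible. Consequently, {\it the strongly $s$-regular forms with discriminant three times a square fall into infinitely many rational classes if and only if there are infinitely many Fermat primes}. Every Mersenne prime also produces strongly $s$-regular forms.

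The existence statements come from a lattice whose representation numbers are a sum over $2^s$ lattices of another genus. For $s=1$ this identity appears in \cite[Remark 2.8]{ko2} and \cite[Proposition 4.1]{jlo}. We show that the $2^s$ classes can be prescribed at will, so that the genus average is attained when its weights lie in $\z[1/2]$. The non-existence statements come from the denominators of the genus average. To detect these on a progression, we need class numbers prime to a given prime $\ell$ under given local conditions. Wiles's theorem \cite{wi} excludes certain conditions at primes congruent to $\pm1$ modulo $\ell$, and those primes are the relevant ones here. We therefore prove what we need in Section 4. The use of trace formulas for this purpose goes back to \cite{ha} and \cite{wi}, and we combine it with the method of Ramakrishna \cite{ra} and Khare \cite{kh}.

From now on we use the language of lattices. A lattice is a $\z$-lattice $L$ of full rank on a positive definite ternary space $(V,Q)$ over $\q$, with bilinear form $B$ satisfying $B(x,x)=Q(x)$. It need not be integral. The terms defined above apply to $L$ through its Gram matrix, and ``primitive'' and ``classic'' are also used over $\z_p$. We write $L^t$ for $L$ with the quadratic map $tQ$. Over $\z_p$, the plane with form $xy$ is denoted by $\hh$, and the norm form of the unramified quadratic extension by $\an$. A prime $q$ is {\it good} for $L$ if $q$ is odd and $L_q$ is unimodular. The {\it odd part} of a positive rational number $x$ is $2^{-\ord_2x}x$. For an imaginary quadratic field $K$, the symbols $D_K$, $h_K$ and $w_K$ stand for its discriminant, class number and number of units. We refer to \cite{ki} and \cite{om} for lattices, and to \cite{vo} for quaternion orders.

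\section{Local densities and Hecke operators}

Let $L$ be a lattice and let $n>0$. Put $K_n=\q(\sqrt{-n\,dL})$. For a prime $p$, let $\chi=1,-1,0$ according as $p$ is split, inert or ramified in $K_n$. With $\vol(L_p)=1$, define
\begin{align*}
\alpha_p(n,L)&=\lim_{k\to\infty}p^k\vol\{x\in L_p: Q(x)\in n+p^k\z_p\},\\
\beta_p(n,L)&=p^{-\frac12\ord_p(D_{K_n}dL/n)}\cdot\frac{1-\chi/p}{1-p^{-2}}\cdot\alpha_p(n,L).
\end{align*}
The Minkowski--Siegel formula reads $r(n,\gen(L))=2\pi\sqrt{n/dL}\,\prod_p\alpha_p(n,L)$. By Dirichlet's class number formula, it becomes
\begin{equation}\label{siegel}
r(n,\gen(L))=\frac{24\,h_{K_n}}{w_{K_n}}\prod_p\beta_p(n,L).
\end{equation}

The number $\beta_p(n,L)$ depends only on $L_p$ and on $n\z_p^{\times2}$, so it makes sense for $n\in\q_p^\times$. It is nonzero exactly when $L_p$ represents $n$, and it equals $1$ if $p$ is good and $\ord_pn\in\{0,1\}$. It is unchanged when $Q$ and $n$ are multiplied by the same scalar. It is also unchanged when $L_p$ is replaced by a sublattice that contains all its vectors of norm $n$, since $\alpha_p$ is then multiplied by the index. We will use the formulas
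\begin{equation}\label{hyp}
\alpha_p(n,\hh\perp\langle c\rangle)=\frac{p-1}p\int_{\z_p}\bigl(1+\ord_p(n-cz^2)\bigr)dz,\quad \int_{\z_p}\ord_p(1-z^2)\,dz=\frac2{p-1},
\end{equation}
where $n,c\in\z_p$. The first holds because $xy$ has density $(1-1/p)(1+\ord_pm)$ at $m$.

\begin{lem}\label{odd}
Let $p$ be odd, and let $L_p$ be primitive with $v=\ord_p dL\ge1$. Assume that $L_p$ represents $n$ and that $p^2\nmid n$. Consider the following cases:
\begin{itemize}
\item[(a)] $p\nmid n$, and $L_p\simeq\hh\perp\langle c\rangle$ (put $\epsilon=1$) or $L_p\simeq\an\perp\langle c\rangle$ (put $\epsilon=-1$);
\item[(b)] $p\nmid n$, and the unimodular component of $L_p$ has rank one;
\item[(c)] $p\mid n$, $L_p\simeq\hh\perp\langle c\rangle$, and $(v,\chi)\ne(1,1)$;
\item[(d)] $p\mid n$, $L_p\simeq\hh\perp\langle c\rangle$, and $(v,\chi)=(1,1)$.
\end{itemize}
In case {\rm(d)}, $\beta_p(n,L)=2p/(p+1)$. In the first three cases, $\beta_p(n,L)$ is as follows.
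$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
&\mathrm{(a)}&\mathrm{(b)}&\mathrm{(c)}\\ \hline
v\text{ even}&\dfrac{p-\epsilon}{p^{v/2}(p+\chi)}&\dfrac2{p^{v/2-1}(p+\chi)}&\dfrac2{p^{v/2-1}(p+1)}\\
v\text{ odd}&\dfrac1{p^{(v-1)/2}(p+\epsilon)}&\dfrac2{p^{(v-3)/2}(p^2-1)}&\dfrac{2(p-1)}{p^{(v-1)/2}(p+\chi)}
\end{array}
$$
In every other case, $p\mid n$ and $\beta_p(n,L)=\beta_p(n/p,L')$ for a primitive lattice $L'_p$ on a space similar to $V_p$. If $V_p$ is anisotropic, the numerator of $(p-1)\beta_p(n,L)$ is $1$ or $2$.
\end{lem}

\begin{proof}
Counting solutions modulo $p$ gives $\alpha_p=1-\epsilon/p$ in case (a) and $\alpha_p=2$ in case (b). By \eqref{hyp}, $\alpha_p=2(1-1/p)$ in case (c) and $\alpha_p=2$ in case (d). The power of $p$ in the definition of $\beta_p$ is $p^{-\lceil(v-\ord_pn)/2\rceil}$, and $\chi=0$ exactly when $v-\ord_pn$ is odd. This gives the stated values.

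In the remaining cases, $p\mid n$ and the unimodular component is anisotropic. Hence $\{x\in L_p:p\mid Q(x)\}$ is a lattice, and we obtain $L'_p$ by scaling it by $1/p$.

For the last assertion we may therefore assume that we are in case (a) or (b). If $V_p$ is anisotropic, then $\chi\ne1$, because the orthogonal complement of a vector of norm $n$ is not hyperbolic. Moreover, in case (a) we have $\epsilon=-1$ and $v$ odd. The assertion can now be read from the table.
\end{proof}

\begin{lem}\label{even}
Assume that $L_2$ is primitive and represents the unit $n$, and that $L_2$ is not of the form $\an\perp\langle c\rangle$ with $4\mid c$. Then the odd part of $\beta_2(n,L)$ is $1$ or $1/3$. It is $1/3$ if $V_2$ is isotropic and $\ord_2dL$ is odd.
\end{lem}

\begin{proof}
After scaling we have $n=1$. The odd part of $\beta_2$ is that of $\alpha_2$ if $\chi=-1$, and that of $\alpha_2/3$ otherwise. If $L_2\simeq\an\perp\langle c\rangle$ with $\ord_2c=1$, then $V_2$ is anisotropic, $\chi=0$ and $\alpha_2=3/2$, and the lemma holds. In all other cases we claim that $\alpha_2$ has odd part $1$ or $3$, and that $3$ occurs only when $\chi\ne-1$ and $\ord_2dL$ is even. This suffices, since $\chi=0$ when $\ord_2dL$ is odd.

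If $L_2$ is not classic, the case left is $\hh\perp\langle c\rangle$. By \eqref{hyp}, $\alpha_2=1/2$ for even $c$. For odd $c$, we get $\alpha_2=3/4,\,1,\,3/2$ according as $\chi=0,-1,1$.

If $L_2$ is classic, then $Q=x^2+\phi(y,z)$ with $\phi$ classic, and
$$
\alpha_2=8\vol\{Q\equiv1 \bmod 8\}=4\vol\{\phi\equiv0\bmod 8\}+2\vol\{\phi\equiv1\bmod 4\}.
$$
For $\phi=\hh^{2^j}$ with $j=1$, $j=2$, $j\ge3$, this equals $2,3,4$, and $\chi=1$. For $\phi=\an^{2^j}$, it equals $1,1,4$. Now let $\phi=\langle a,b\rangle$. Suppose that $a$ and $b$ are odd, and that $k$ of them are $1$ modulo $4$. Then $\alpha_2=2$ if $8\mid a+b$, and $\alpha_2=(1+k)/2$ otherwise. When $k=2$ we have $\chi=0$. If exactly one of $a,b$ is odd, then $\alpha_2=1$ or $2$. If both are even, then $\alpha_2$ is the number of multiples of $8$ in the list $0,a,b,a+b$, which is $1$, $2$ or $4$.
\end{proof}

Let $\cb$ be the definite quaternion algebra of discriminant $N=N(V)$. We identify $V$ with the space of elements of trace zero in $\cb$, with $Q$ a multiple of the reduced norm $\nrd$. Then $SO(V)=\cb^\times/\q^\times$, acting by conjugation. The classes in $\gen(L)$ form the set $\cb^\times\backslash\widehat\cb^\times/U_L$, where $U_L$ is the stabilizer of $L$ in the finite idele group $\widehat\cb^\times$. Let $\cf(L)$ be the space of complex functions on this set. The weighted average $\overline F$ of $F\in\cf(L)$ is its integral for the invariant probability measure on $\cb^\times\backslash\widehat\cb^\times$. We write $r_n$ for the function $J\mapsto r(n,J)$, so that $\overline{r_n}=r(n,\gen(L))$.

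For a good prime $q$, let $T_qF(J)$ be the sum of $F$ over the $q+1$ $q$-neighbors of $J$. Unimodular lattices on $V_q$ correspond to maximal orders of $\cb_q$, and neighbors correspond to adjacent orders, so $T_q$ is the usual Hecke operator (see \cite{sp}). We need the following standard facts. The first is due to Eichler. The second combines the Jacquet--Langlands correspondence \cite{jl}, strong multiplicity one, and the Ramanujan bound in weight two.
\begin{itemize}
\item[(H1)] If $L$ is primitive, then $T_qr_n=r_{q^2n}+\left(\frac{-n\,dL}q\right)r_n+q\,r_{n/q^2}$ for every positive integer $n$.
\item[(H2)] $\cf(L)=\bigoplus_\pi\pi^{U_L}$, where $\pi$ runs over automorphic representations of $\cb^\times/\q^\times$ trivial at infinity. If $\pi=\eta\circ\nrd$ with $\eta^2=1$, then $T_q$ acts on $\pi^{U_L}$ as $\eta(q)(q+1)$. Otherwise it acts as a real number of absolute value at most $2\sqrt q$. Two distinct $\pi$ have different eigenvalues for infinitely many $q$.
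\end{itemize}

The next lemma is proved in \cite{ko2}, by means of the classification, for lattices that represent one.

\begin{lem}\label{sreg}
A primitive lattice is strongly $s$-regular if and only if it is exact on the squares.
\end{lem}

\begin{proof}
The genus average always satisfies \eqref{hurwitz}; see \cite[Section 1]{ko2}. So exactness implies strong $s$-regularity, and for the converse it is enough to prove $F(L)=\overline F$ for $F=r_{n_1^2}$. By \eqref{hurwitz} and (H1), $T_qF(L)=(q+1)F(L)$ for all good $q$. By (H2), the average of $T_qF/(q+1)$ over the good primes $q\le X$ tends to the constant $\overline F$ as $X\to\infty$.
\end{proof}

\begin{lem}\label{class}
If a primitive lattice $L$ is exact on $a+M\z$, then it is exact on $ak^2+M\z$ for every $k$ prime to $M$.
\end{lem}

\begin{proof}
Write $e(x)=e^{2\pi ix}$ and $\vartheta(\tau)=\sum_{x\in\z}e(Mx^2\tau)$. The series
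$$
G(\tau)=\vartheta(\tau)\sum_{n\ge1}\bigl(r(n,L)-r(n,\gen(L))\bigr)e(n\tau)
$$
is a combination of theta series from one quaternary genus. Hence it has weight $2$ on some $\Gamma_0(R)$, with a quadratic character. Let $G_b(\tau)=\frac1M\sum_{j\bmod M}e(-bj/M)G(\tau+j/M)$. Since the exponents of $\vartheta$ are multiples of $M$, we have $G_b=0$ exactly when $r(n,L)=r(n,\gen(L))$ for all $n\equiv b\pmod M$.

We may assume that $k$ is prime to $RM$. Choose $\gamma\in\Gamma_0(RM^2)$ with lower right entry $k$. Then $\mat1{j/M}01\gamma\mat1{-jk^2/M}01$ lies in $\Gamma_0(R)$, and its lower right entry is $k$ modulo $R$. Therefore $G_{ak^2}|_2\gamma=\pm G_a=0$. Finally, if $L$ represents $n$, it represents $nk^2$.
\end{proof}

\section{Cubes of ternary lattices}

In this section $L$ is a primitive lattice.

\begin{defn}
Let $m$ be a product of $s$ distinct good primes. An {\it $m$-cube} over $\gen(L)$ is a lattice $C$ on $V$ such that $C_p\simeq L_p$ for $p\nmid m$, and $C_q=X_q+Y_q$ for $q\mid m$, where $X_q$ and $Y_q$ are neighboring unimodular lattices. Its {\it vertices} are the $2^s$ lattices in $\gen(L)$ obtained by replacing each $C_q$ with $X_q$ or $Y_q$. Their intersection is denoted by $I(C)$.
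\end{defn}

For $q\mid m$, there is a basis of $V_q$ with $Q(xe_1+ye_2+ze_3)=xy+uz^2$, where $u\in -dL\,\z_q^{\times2}$, such that
\begin{equation}\label{edge}
X_q=\z_qe_1+\z_qe_2+\z_qe_3,\qquad Y_q=\z_qq^{-1}e_1+\z_qqe_2+\z_qe_3.
\end{equation}
The vectors of integral norm in $C_q$ are exactly those of $X_q\cup Y_q$. In particular, $C$ determines its vertices. The $m$-cubes form a single genus.

\begin{lem}\label{identity}
Let $C$ be an $m$-cube and let $n$ be a positive integer. In the sums below, $J$ runs over the vertices of $C$.
\begin{itemize}
\item[(i)] If $\left(\frac{-n\,dL}q\right)=-1$ for all $q\mid m$, then $r(n,C)=\sum_Jr(n,J)$.
\item[(ii)] If $\left(\frac{-dL}q\right)=-1$ for all $q\mid m$, then
$$
r(n^2,I(C))=\sum_J\sum_k\lambda(k/m)\,r(n^2/k^2,J),
$$
where $\lambda$ is the Liouville function, and $k$ runs over the divisors of $n$ having the same prime factors as $m$.
\end{itemize}
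\end{lem}

\begin{proof}
On $X_q\cap Y_q$ we have $Q\equiv uz^2\pmod q$. In case (i), this lattice therefore has no vector of norm $n$. So every vector of norm $n$ in $C$ lies in exactly one vertex.

In case (ii), $u$ is a nonsquare. Consider the vectors of $V_q$ whose norm is a nonzero square. If such a vector lies in $C_q$, its norm is integral. It lies in $X_q\cap Y_q$ if and only if it lies in $qC_q$. Hence, on this set, the characteristic functions satisfy $1_{C_q}=1_{X_q}+1_{Y_q}-1_{qC_q}$. Iterating, we obtain
$$
1_{X_q\cap Y_q}=1_{qC_q}=\sum_{j\ge1}(-1)^{j-1}\left(1_{q^jX_q}+1_{q^jY_q}\right).
$$
Now take the product over $q\mid m$.
\end{proof}

For the rest of this section, assume that $L$ is stable under $\widehat\co^\times$, where $\co$ is an Eichler order of square free level $N'$ in $\cb$.

\begin{prop}\label{universal}
Let $\mathcal P$ be an infinite set of primes and let $s\ge0$. There is a product $m$ of $s$ distinct good primes in $\mathcal P$, prime to $N'$, with the following property. Every list of $2^s$ classes in $\gen(L)$, repetitions allowed, is the list of the classes of the vertices of some $m$-cube.
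\end{prop}

\begin{proof}
For $s=0$ take $m=1$. Suppose that $m$ has been found for $s$. An $m$-cube $C$ is stable under the idelic unit group of an Eichler order of level $N'm$, and the reduced norm maps this group onto $\widehat\z^\times$. So the only one-dimensional $\pi$ occurring in $\cf(C)$ is the trivial one. By (H2), the operator $T_q/(q+1)$ on $\cf(C)$ tends to $F\mapsto\overline F$ as $q\to\infty$. Choose a large $q\in\mathcal P$ for which all entries of the matrix of $T_q$ are positive. Then any two classes of $m$-cubes contain a pair of $q$-neighbors. (This is a form of the class linkage theorem of \cite{hjs}.)

Given a list of $2^{s+1}$ classes, realize its two halves by $m$-cubes $C$ and $C'$. After applying an isometry to $C'$, we may assume that they are $q$-neighbors. Then $C+C'$ is an $mq$-cube, and its vertices are those of $C$ together with those of $C'$.
\end{proof}

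We call an $m$-cube $C$ {\it balanced} if $\sum_JF(J)=2^s\,\overline F$ for every $F\in\cf(L)$, where $J$ runs over the vertices of $C$. The vertices of $gC$ are the lattices $gJ$ for $g\in\widehat\cb^\times$, so $2^s\,\overline F$ is also the average of the left side over the genus of $C$. Therefore a balanced cube satisfies
\begin{equation}\label{exactcube}
r(n,C)=r(n,\gen(C)),\qquad r(n^2,I(C))=r(n^2,\gen(I(C)))
\end{equation}
under the hypotheses of Lemma \ref{identity}(i) and (ii), respectively.

\begin{cor}\label{balanced}
Assume that $\mu=\prod_{p\mid N}(p-1)\prod_{p\mid N'}(p+1)$ divides $3\cdot2^k$ for some $k$. Let $\mathcal P$ be an infinite set of primes. For every large $s$, there is a balanced $m$-cube over $\gen(L)$ such that $m$ is a product of $s$ primes in $\mathcal P$.
\end{cor}

\begin{proof}
Let $g_i$ be representatives of $\cb^\times\backslash\widehat\cb^\times/\widehat\co^\times$. Put $\co_i=\cb\cap g_i\widehat\co g_i^{-1}$ and $w_i=|\co_i^\times/\{\pm1\}|$. Then $w_i\mid12$, and Eichler's mass formula says that $\sum_i1/w_i=\mu/12$. Hence
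$$
\overline F=\sum_i\frac{12}{\mu w_i}F(g_iL)\qquad(F\in\cf(L)).
$$
If $3\mid\mu$, there is a prime $p\equiv1\pmod3$ dividing $N$, or a prime $p\equiv2\pmod3$ dividing $N'$. In the first case $\q(\sqrt{-3})$ does not embed in $\cb$. In the second case $\co_i$ has the quotient ring $\f_p$, in which $x^2+x+1$ has no root. In both cases $3\nmid w_i$.

So, for large $s$, the numbers $2^s\cdot12/(\mu w_i)$ are positive integers with sum $2^s$. Apply Proposition \ref{universal} to the list that contains each $g_iL$ this many times.
\end{proof}

\section{Class numbers of imaginary quadratic fields}

The first lemma is an instance of the method of Ramakrishna \cite{ra}; compare \cite[Theorem 1]{kh}. We give the argument in order to include $\ell=5$. Write $G_p$ for a decomposition group at $p$ in the absolute Galois group $G_\q$, and $\varepsilon$ for the $\ell$-adic cyclotomic character. For the Galois representations attached to newforms and their local properties, see \cite[Chapter 3]{ddt}.

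\begin{lem}\label{isolated}
Let $\ell\ge5$ be a prime and let $S$ be a finite set of primes. There are a surjective representation $\bar\rho:G_\q\to GL_2(\f_\ell)$ and disjoint finite sets of primes $\Sigma\supset S\cup\{\ell\}$ and $\Sigma'$ with the following properties.
\begin{itemize}
\item[(i)] For $p\in\Sigma$, we have $\bar\rho|_{G_p}\simeq\psi_p\otimes\mat{\bar\varepsilon}*01$, where $\psi_p$ is unramified, $\psi_p^2=1$, and $*$ is the Kummer class of an element of $\q_p^\times$ whose valuation is prime to $\ell$.
\item[(ii)] Let $R$ be the product of the primes in $\Sigma\cup\Sigma'$. Exactly one newform of weight $2$ on $\Gamma_0(R)$, with coefficients in $\overline\q_\ell$, has residual representation $\bar\rho$.
\end{itemize}
\end{lem}

\begin{proof}
The curve $y^2+xy=x^3+t$ has $c_4=1$ and $\Delta=-t(1+432t)$, so it is semistable for every nonzero integer $t$. Its $j$-invariant has degree two in $t$. Hence the Galois group of its $\ell$-torsion over $\q(t)$ contains the perfect group $SL_2(\f_\ell)$, and so equals $GL_2(\f_\ell)$. By Hilbert's irreducibility theorem, the group is the same for some integer $t$ with $t\equiv p\pmod{p^2}$ for all $p\in S\cup\{\ell\}$. Let $\bar\rho$ be the resulting representation, and let $\Sigma=\{p:\ell\nmid\ord_p\Delta\}$. The theory of the Tate curve gives (i), and shows that $\bar\rho$ is unramified outside $\Sigma$.

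The set $\Sigma'$ will consist of primes $q\notin\Sigma$ for which $\bar\rho(\mathrm{Frob}_q)$ is conjugate to $\mat2001$. These satisfy $q\equiv2\pmod\ell$, and we put $\psi_q=1$. Consider the deformations of $\bar\rho$ with determinant $\varepsilon$ that are unramified outside $\Sigma\cup\Sigma'$ and have the shape $\psi_p\otimes\mat\varepsilon*01$ at each $p\in\Sigma\cup\Sigma'$. We use the formalism of \cite[Section 1]{ta}. These local conditions are unobstructed, by Kummer theory.

Let $W=\operatorname{ad}^0\bar\rho$, and let $W^1\simeq\f_\ell(1)$ be its $G_p$-stable line of strictly upper triangular matrices. The local tangent space $\mathcal L_p$ is the image of $H^1(G_p,W^1)$ in $H^1(G_p,W)$. Since $H^0(G_p,W/W^1)$ has dimension one, $\dim\mathcal L_p-\dim H^0(G_p,W)$ is $0$ for $p\ne\ell$ and $1$ for $p=\ell$. At the real place the corresponding difference is $-1$. By Wiles's formula \cite[Section 2.3]{ddt}, the Selmer group in $H^1(G_\q,W)$ and the dual Selmer group in $H^1(G_\q,W(1))$ have the same dimension.

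Start with $\Sigma'=\emptyset$, and suppose that these groups contain nonzero classes $\kappa$ and $\kappa^*$. The center of $GL_2(\f_\ell)$ acts trivially on $W$ and nontrivially on $W(1)$. So these irreducible modules are not isomorphic, and $H^1(GL_2(\f_\ell),W(1))=0$. Also $H^1(GL_2(\f_\ell),W)=0$. Indeed, $H^1$ of the upper unipotent subgroup with coefficients in $W$ is a line, and $\mat x00y$ acts on it by the nontrivial character $(y/x)^2$. It follows that $(\kappa,\kappa^*)$ maps $\ker\bar\rho$ onto $W\oplus W(1)$. Thus there is $\sigma\in G_\q$ with
$$
\bar\rho(\sigma)=\mat2001,\qquad \kappa(\sigma)\notin(\sigma-1)W,\qquad\kappa^*(\sigma)\notin(\sigma-1)W(1).
$$
By Chebotarev's theorem, there is a new prime $q$ of the required kind at which $\kappa$ and $\kappa^*$ are both locally nontrivial. Add it to $\Sigma'$.

The space $H^1(G_q,W)$ is the direct sum of the line $\mathcal L_q$ and the unramified line, and the latter is the annihilator of $\kappa^*$. By global reciprocity, a class in the new Selmer group pairs trivially with $\kappa^*$ at $q$, so it is locally trivial at $q$. Hence the new Selmer group is contained in the old one and does not contain $\kappa$. After finitely many steps both groups vanish, and the universal deformation ring is then $\z_\ell$.

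The universal deformation is modular, by the theorem of Wiles and Taylor--Wiles on semistable representations \cite[Chapter 3]{ddt}. Its level divides $R$. The level is divisible by each $p\in\Sigma$ because of (i), and by each $q\in\Sigma'$ because a cusp form cannot have $T_q$-eigenvalue $q+1$. Conversely, every newform on $\Gamma_0(R)$ with residual representation $\bar\rho$ gives a deformation of the type considered. This proves (ii).
\end{proof}

In the next two results, $S$ is a finite set of primes containing $2$. For each $p\in S$ we are given an algebra $E_p$, which is $\q_p\times\q_p$ or a quadratic extension of $\q_p$. An imaginary quadratic field $K$ is {\it admissible} if $K\otimes\q_p\simeq E_p$ for all $p\in S$.

\begin{prop}\label{indiv}
For every odd prime $\ell$, there is an admissible field $K$ with $\ell\nmid h_K$.
\end{prop}

\begin{proof}
The mean size of the $3$-torsion of the class group over the admissible fields is $2$, by the Davenport--Heilbronn theorem with local conditions \cite{bv}. This settles the case $\ell=3$.

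Let $\ell\ge5$. Choose a prime $p_0\notin S$, and apply Lemma \ref{isolated} to $S\cup\{p_0\}$. Let $\cd$ be the definite quaternion algebra ramified at the primes in $\Sigma'$, at the primes $p\in S$ for which $E_p$ is a field, and at $p_0$ if parity requires it. Let $\co$ be an Eichler order of reduced discriminant $R$ in $\cd$. We define $U=\prod U_p$ and $\xi=(\xi_p)\in\widehat\cd^\times$ so that, for $p\in S$, every element of $U_p\xi_pU_p$ generates an algebra isomorphic to $E_p$.
\begin{itemize}
\item If $p\notin S$, let $U_p=\co_p^\times$ and $\xi_p=1$.
\item If $E_p$ is split, let $U_p=\co_p^\times$, the standard Iwahori subgroup, and let $\xi_p=\mat p001$. The elements of $U_p\xi_pU_p$ have unit trace and determinant divisible by $p$, so they have distinct eigenvalues in $\q_p$.
\item If $E_p$ is a field and $p$ is odd, let $U_p=\{x:\nrd x\in\z_p^{\times2}\}$, and let $\xi_p\in E_p\subset\cd_p$ have nonsquare norm. A nonsquare in $\q_p$ is a norm from only one quadratic extension.
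\item If $E_2$ is a field, let $\xi_2$ generate $E_2\subset\cd_2$, and let $U_2=\z_2^\times(1+2^j\co_2)$ with $j$ large.
\end{itemize}

Let $\mathcal M$ be the module of $\z_\ell$-valued functions on $\cd^\times\backslash\widehat\cd^\times/U$, and let $\mathbb T$ be the $\z_\ell$-algebra generated by the Hecke operators on $\mathcal M$ at the primes not dividing $R$. The newform $\phi$ in Lemma \ref{isolated}(ii) transfers to $\cd^\times$. Its space of $U$-fixed vectors is a line, on which the double coset $[U\xi U]$ acts as $\pm1$. Let $\mathfrak m$ be the corresponding maximal ideal of $\mathbb T$.

We claim that $\mathcal M_{\mathfrak m}$ has rank one. Since $\bar\rho$ is irreducible, any representation contributing to $\mathcal M_{\mathfrak m}$ comes from a newform $\phi'$ of weight $2$ and trivial character, with residual representation $\bar\rho$ and unramified outside $R$. It suffices to show that each $p\mid R$ divides its level exactly once, for then $\phi'=\phi$.

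If $\cd_p$ is split, then $p\in\Sigma$ and $U_p$ is an Iwahori subgroup. So the exponent of $p$ is at most one, and it is nonzero by Lemma \ref{isolated}(i). If $\cd_p$ is a division algebra and $U_p=\co_p^\times$, the exponent is one. In the third case of the list, the local component of $\phi'$ is the twist of the Steinberg representation by a character of order at most two. This character is unramified, because inertia acts on the constituents of $\bar\rho|_{G_p}$ through $\bar\varepsilon$ and $1$. (For $p=\ell$ we use here that $\bar\varepsilon$ has order greater than two.) In the fourth case, the image of inertia at $2$ in the representation of $\phi'$ is a pro-$\ell$ group. So it is topologically generated by an element conjugate to its own square. The eigenvalues $\zeta^{\pm1}$ of this element reduce to $1$ and satisfy $\zeta^2=\zeta^{\pm1}$, whence $\zeta=1$. Thus inertia acts unipotently and nontrivially, and the exponent is again one. This proves the claim.

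If $e\in\mathbb T$ is the idempotent of $\mathfrak m$, then $e\,[U\xi U]$ has trace $\pm1$ on $\mathcal M$. Hence there is $\xi'\in\widehat\cd^\times$, equal to $\xi$ at the primes dividing $R$, such that
$$
\operatorname{tr}[U\xi'U]=\sum_{x\in\cd^\times\backslash\widehat\cd^\times/U}\frac{\#\{\gamma\in\cd^\times:x^{-1}\gamma x\in U\xi'U\}}{\#(\cd^\times\cap xUx^{-1})}
$$
is prime to $\ell$. The sum counts the $\cd^\times$-orbits of pairs $(\gamma,xU)$, each weighted by the reciprocal of the order of its stabilizer. For each $\gamma$ that occurs, $K=\q(\gamma)$ is admissible, and the centralizer of $\gamma$ is $K^\times$. For a fixed $\gamma$, the cosets $xU$ that occur form a union of $\widehat K^\times$-orbits, and the orbit of $xU$ contributes
$$
\frac{h_K}{w_K}\,\bigl[\widehat\co_K^\times:\widehat K^\times\cap xUx^{-1}\bigr].
$$
Since $\ell\nmid w_K$, one of these class numbers is prime to $\ell$.
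\end{proof}

\begin{lem}\label{redei}
If exactly $t$ of the algebras $E_p$ are ramified, then there is an admissible field $K$ with $\ord_2h_K=2t$.
\end{lem}

\begin{proof}
We use R\'edei's method. Let $p_1<\dots<p_t$ be the primes with $E_p$ ramified. Choose distinct primes $q_1,\dots,q_t\notin S$ successively, so that $q_i$ is a residue modulo the earlier $q_j$ and modulo the odd $p_j$ with $j\ne i$. If $p_i$ is odd, require that $q_i\equiv1\pmod8$ and that $q_i$ be a nonresidue modulo $p_i$. If $p_1=2$, require that $q_1\equiv\pm3\pmod8$ and that $q_1$ not be a norm from $E_2$.

By Dirichlet's theorem, there is an admissible $K$ whose completion at each $q_j$ is $\q_{q_j}(\sqrt{-q_j})$, and which ramifies at just one prime besides the $p_i$ and the $q_i$. Its class group has $2$-rank $2t$. For each ramified $p$, the Hilbert symbol $\mathfrak a\mapsto(N\mathfrak a,D_K)_p$ is a genus character. Evaluate the characters at the $p_j$ and the $q_j$ on the prime ideals above the $p_i$ and the $q_i$. Written additively, the values form a matrix $\mat*YI0$ over $\f_2$. Here $Y$ records the symbols $\bigl(\frac{p_i}{q_j}\bigr)$, and it is unitriangular by quadratic reciprocity. So the matrix is invertible, and the classes of order at most two generate the class group modulo squares. Hence the $2$-part of the class group is elementary.
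\end{proof}

\section{Ternary lattices that are exact on a progression}

Let $L$ be a primitive lattice. Let $S$ be a finite set of primes that contains every prime which is not good. For each $p\in S$, let $n_p$ be a nonzero value of $Q$ on $L_p$. We call
$$
\cc=\{n\in\z_{>0}: n\in n_p\z_p^{\times2}\text{ for all }p\in S\}
$$
a {\it local class}. Put $\beta(\cc)=\prod_{p\in S}\beta_p(n_p,L)$ and $E_p=\q_p[X]/(X^2+n_pdL)$, and let $t$ be the number of ramified $E_p$. Suppose that $L$ is exact on $a+M\z$, that $S$ contains the prime factors of $M$, and that $n_p\in a+M\z_p$ for all $p\in S$. Then $L$ is exact on $\cc$, by Lemma \ref{class}.

\begin{lem}\label{integral}
Let $b$ be a positive integer. If $r(n,\gen(L))\in b\z$ for all $n\in\cc$, then $12\cdot4^t\beta(\cc)\in b\z$.
\end{lem}

\begin{proof}
Any admissible field $K$ equals $K_n$ for some $n=n'\prod_{p\in S}p^{\ord_pn_p}$ with $n'$ square free. For $p\in S$, the quotient $n/n_p$ is a square in $\q_p$ of valuation $0$ or $1$. Hence $n\in\cc$. By \eqref{siegel},
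$$
12h_K\beta(\cc)=\tfrac12w_K\,r(n,\gen(L))\in b\z.
$$
By Proposition \ref{indiv} and Lemma \ref{redei}, the greatest common divisor of these class numbers divides $4^t$.
\end{proof}

\begin{thm}\label{finite}
Let $g$ be a positive integer. Up to isometry, only finitely many primitive ternary lattices are exact on some progression $a+M\z$ with $\gcd(a,M)=g$.
\end{thm}

\begin{proof}
Let $L$ be exact on such a progression. We may assume that $L$ represents $a>0$. Let $S$ be the set of primes dividing $8M\,dL$. If $\ord_pa<\ord_pM$, take $n_p=a$. Otherwise $a+M\z_p=g\z_p$, and we take for $n_p$ a unit represented by $L_p$, multiplied by the least even power of $p$ in $g\z_p$. Then $L$ is exact on the resulting local class $\cc$. We have $\ord_pn_p\le\ord_pg+1$, and $n_p$ is a unit if $p\nmid g$.

Let $k$ be the number of primes dividing $8g\,dL$. At the other primes of $S$, we have $\beta_p=1$ and $E_p$ is unramified. So $t\le k$. Write $v=\ord_pdL$. If $p\nmid2g$, then $\alpha_p(n_p,L)\le2$, and hence $\beta_p\le3p^{-v/2}$. If $p\mid2g$, Hensel's lemma gives $\alpha_p(n_p,L)\le p^{\ord_p(4n_p)+1}$, so $p^{v/2}\beta_p$ is bounded in terms of $g$. By Lemma \ref{integral},
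$$
1\le12\cdot4^t\beta(\cc)\le c(g)\,12^k(dL)^{-1/2},
$$
where $c(g)$ depends only on $g$. Since $12^k=O\bigl((8g\,dL)^{1/4}\bigr)$, the discriminant of $L$ is bounded.
\end{proof}

The factor $p$ in the numerator in case (d) of Lemma \ref{odd} could cancel a denominator coming from another prime. The next lemma shows that this does not happen for an exact lattice.

\begin{lem}\label{split}
Assume that $L$ is exact on a local class $\cc$. Let $p\in S$ be a prime with $p\ge7$ such that $L_p$ and $n_p$ are in case {\rm(d)} of Lemma \ref{odd}. Then $p$ divides $r(n,L)$ for all $n\in\cc$.
\end{lem}

\begin{proof}
Scale $Q$ by $1/p$. Then each $J\in\gen(L)$ is the sum of a unique pair $J_0,J_1$ of $p$-neighbors, as in \eqref{edge}. These lattices lie in one genus $\mathcal G$, and every pair of $p$-neighbors in $\mathcal G$ arises. We continue to compute representation numbers with the original $Q$. Define
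$$
s_n(J)=r(n,J_0)+r(n,J_1),\qquad i_n(J)=r(n,J_0\cap J_1).
$$
For $n\in\cc$ we have $p\mid n$, so $r_n=s_n-i_n$.

For $F\in\cf(L)$, let $\partial F$ be the function on $\mathcal G$ whose value at $X$ is the sum of $F(X+Y)$ over the $p$-neighbors $Y$ of $X$. For a function $G$ on $\mathcal G$, let $\partial^*G(J)=G(J_0)+G(J_1)$. Put $\Omega=\partial^*\partial$. A vector $x\in X$ of norm $n$ lies in the neighbor attached to an isotropic line of $X/pX$ exactly when it is orthogonal to that line. Since $\chi=1$, the plane $x^\perp$ in $X/pX$ is hyperbolic, so $x$ lies in two neighbors. Hence $\Omega i_n=2s_n$, which means that
\begin{equation}\label{omega}
(\Omega-2)s_n=\Omega r_n\qquad(n\in\cc).
\end{equation}
Every nonzero eigenvalue of $\Omega$ is an eigenvalue of $\partial\partial^*=p+1+T_p$. By (H2), it is at least $(\sqrt p-1)^2>2$. So $\Omega-2$ is invertible.

The stabilizer of $L_p$ is the normalizer of an Iwahori subgroup of $PGL_2(\q_p)$. Its fixed space in any irreducible smooth representation has dimension at most one. As $\Omega$ is a Hecke operator at $p$, it acts on each $\pi^{U_L}$ as a scalar. By (H2), the operator $(\Omega-2)^{-1}\Omega$ is therefore a polynomial in the $T_q$ with $q\notin S$. By (H1), these operators preserve the span of the functions $r_n$ with $n\in\cc$. So $s_n$ lies in this span, and exactness gives $s_n(L)=\overline{s_n}$.

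Finally, $\overline{\Omega F}=2(p+1)\overline F$ for every $F$. Taking averages in \eqref{omega}, we obtain $p\,s_n(L)=(p+1)\,r(n,L)$.
\end{proof}

\begin{thm}\label{main}
Let $N$ be a product of an odd number of distinct primes. The following are equivalent.
\begin{itemize}
\item[(i)] There is a primitive classic lattice $L$ with $N(L)=N$ that is exact on a progression $a+M\z$, where $a$ is a square free integer prime to $30$ represented by $\gen(L)$.
\item[(ii)] There are infinitely many isometry classes of such lattices.
\item[(iii)] $\varphi(N)$ divides $3\cdot2^k$ for some $k$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). Let $S$ be the set of primes dividing $8M\,dL$, and take $n_p=a$ for all $p\in S$. Then $L$ is exact on this local class. Put $\beta'_p=\beta_p(a,L)/p$ if $p$ is in case (d) of Lemma \ref{odd}, and $\beta_p'=\beta_p(a,L)$ otherwise. The primes in case (d) divide $a$, so they are at least $7$. Lemmas \ref{split} and \ref{integral} give
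\begin{equation}\label{dyadic}
3\prod_{p\in S}\beta_p'\in\z[1/2].
\end{equation}

Since $L$ is classic, Lemma \ref{even} shows that the numerator of $\beta_2'$ is a power of two. For odd $p$, Lemma \ref{odd} shows that either the numerator of $\beta_p'$ is a power of two, or it divides $2(p\pm1)$ and $p$ divides the denominator. Suppose that some numerator is not a power of two, and let $p$ be the largest prime for which this happens. Then $p\ge5$, and $p$ divides the denominator of $\beta_p'$. But $p$ divides no numerator, since it does not divide $2(p'\pm1)$ for any odd prime $p'\le p$. This contradicts \eqref{dyadic}.

Thus all the numerators are powers of two. For odd $p\mid N$, the denominator of $\beta_p'$ is divisible by the odd part of $p-1$, by the last assertion of Lemma \ref{odd}. So \eqref{dyadic} shows that the odd part of $\varphi(N)$ divides $3$. This proves (iii).

Now assume (iii). Let $\co$ be a maximal order in $\cb$, and let $L$ be the lattice of elements of trace zero in $\z+2\co$, with $Q=\nrd$. It is classic and stable under $\widehat\co^\times$. It is primitive, since each $\co_p$ contains an element $x$ of unit discriminant, and $x-\bar x\in L_p$ has unit norm. By Corollary \ref{balanced}, there is a balanced $m$-cube $C$ over $\gen(L)$ for infinitely many $m$ prime to $30N$. The scaled lattice $C^m$ is primitive and classic, and its discriminant is $m\,dL$.

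By Dirichlet's theorem, there is a prime $n_0\nmid30Nm$ that is represented by $L_p$ for all $p\mid2N$ and satisfies $\left(\frac{-n_0dL}q\right)=-1$ for all $q\mid m$. Then $a=mn_0$ is square free, prime to $30$, and represented by $\gen(C^m)$. By \eqref{exactcube}, $C^m$ is exact on $a+m^2\z$. This proves (ii), and (ii) clearly implies (i).
\end{proof}

\begin{rmk}\label{nineteen}
The word ``classic'' cannot be omitted from Theorem \ref{main}. The form $f=x^2+3y^2+7z^2+xy+yz$ has $N(f)=19$ and is exact on $1+8\z$. To see this, identify $f$ over $\z_2$ with the form $-19(x^2+yz)$ on the matrices $\nu=\mat xyz{-x}$ with $x+y+z$ even. If $\nu\in V_2$ has norm in $1+8\z_2$, then $(1+\nu)/2$ generates the unramified quadratic extension of $\z_2$, so it lies in a unique maximal order. The vector $\nu$ belongs to the lattice exactly when this order is adjacent to $M_2(\z_2)$. Hence, for $n\equiv1\pmod8$, we have $r_n=T_2F$ for a function $F$ on the two ideal classes of a maximal order of discriminant $19$. The newform of weight $2$ and level $19$ has $T_2$-eigenvalue $0$, so $r_n$ is constant.
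\end{rmk}

\section{Strongly $s$-regular ternary lattices on a given space}

Throughout this section, $V$ represents one. Let $\delta$ be the square free part of its discriminant, and let $K=\q(\sqrt{-\delta})$. Let $\mu_p$ be the factor at $p$ in \eqref{mu}, with $\mu_p=1$ if $p\nmid N\delta$.

\begin{lem}\label{choice}
Let $L$ be a primitive lattice on $V$, let $p$ be a prime, and let $\ell$ be an odd prime. There is $j\ge0$ such that $\beta_p(p^{2j},L)\ne0$ and $\ord_\ell\bigl(\mu_p\beta_p(p^{2j},L)\bigr)\le0$. If $p$ is good, we may take $j=0$.
\end{lem}

\begin{proof}
The last assertion is clear. In general we use a Watson transformation. Let $Z=\{x\in L_p:p^2\mid Q(x)\}$. If $Z$ is a lattice different from $pL_p$, then $L_p'=p^{-1}Z$ is a primitive lattice strictly containing $L_p$, and $\beta_p(p^{2j+2},L)=\beta_p(p^{2j},L')$. By induction on $\ord_pdL$, we may assume that $Z=pL_p$ or that $Z$ is not a lattice. In the first case $V_p$ is anisotropic. Also $L_p$ then represents $1$, because a primitive vector of square norm must have unit norm.

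Let $p=2$. Our assumption excludes $L_2\simeq\an\perp\langle c\rangle$ with $4\mid c$. By Lemma \ref{even}, we may take $j=0$ provided that $L_2$ represents $1$. It does so if $Z=2L_2$, and also if $L_2$ is not classic, since it then contains $\hh$ or $\an$. In the remaining case there are $x,y\in Z$ with $B(x,y)$ a unit. Then $L_2\simeq\hh^2\perp\langle u\rangle$ with $u$ a unit, which represents $1$.

Let $p$ be odd. If $Z=pL_p$, take $j=0$ and apply the last assertion of Lemma \ref{odd}. If $Z$ is not a lattice, then the unimodular or the $p$-modular component of $L_p$ is isotropic. This leaves two cases.

Suppose that $L_p\simeq\langle u\rangle\perp\hh^p$ with $u$ a unit. Then $\mu_p=1$. If $u$ is a square, $\beta_p(1,L)=2/(p+1)$. Otherwise we use that all vectors of norm $p^2$ lie in $\langle p^2u\rangle\perp\hh^p$. After scaling by $1/p$, case (c) of Lemma \ref{odd} gives $\beta_p(p^2,L)=2$.

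Suppose that $L_p\simeq\hh\perp\langle c\rangle$ with $v=\ord_pc\ge1$. Case (a) of Lemma \ref{odd} shows that $j=0$ works, unless $v$ is even, $\chi=1$ and $\ell\mid p-1$. In that event $\mu_p=1$ and $c$ is a square, and \eqref{hyp} gives
$$
\beta_p(p^v,L)=\frac{(v+1)(p-1)+2}{p+1},
$$
which is an $\ell$-adic unit.
\end{proof}

\begin{thm}\label{squares}
Let $V$ be a positive definite ternary space over $\q$ that represents one.
\begin{itemize}
\item[(i)] If $\mu(V)$ divides $3\cdot2^k$ for some $k$, then there are infinitely many isometry classes of primitive strongly $s$-regular lattices on $V$.
\item[(ii)] If there is a primitive strongly $s$-regular lattice on $V$, then the odd part of $\mu(V)$ divides $24h_K/w_K$.
\end{itemize}
In particular, if $\mu(V)$ and $h_K$ have no common odd prime factor, then the condition in {\rm(i)} is necessary and sufficient.
\end{thm}

\begin{proof}
(i) Choose a lattice $L$ on $V$ that contains a vector of norm one and is maximal subject to $Q(L)\subset\z$. For $p\mid N$, the lattice $L_p$ is stable under $\cb_p^\times$. For $p\nmid N$, we have $L_p\simeq\hh\perp\langle c\rangle$ with $\ord_pc=\ord_p\delta$. This lattice is similar to the trace zero part of a maximal order if $p\nmid\delta$, and to the sum of the trace zero parts of two adjacent maximal orders if $p\mid\delta$. So $L$ is stable under $\widehat\co^\times$ for an Eichler order $\co$ of level $\delta/\gcd(\delta,N)$.

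Apply Corollary \ref{balanced} with $\mathcal P$ the set of primes inert in $K$. We obtain a balanced $m$-cube $C$ for infinitely many $m$. The lattice $I(C)$ is primitive, and its discriminant is $m^2dL$. By \eqref{exactcube} and Lemma \ref{sreg}, it is strongly $s$-regular.

(ii) Let $L$ be strongly $s$-regular, and let $\ell$ be an odd prime. Put $n=\prod_pp^{j_p}$, with $j_p$ given by Lemma \ref{choice}. By Lemma \ref{sreg} and \eqref{siegel}, $r(n^2,\gen(L))$ is a positive integer, and
$$
0\le\ord_\ell r(n^2,\gen(L))\le\ord_\ell(24h_K/w_K)-\ord_\ell\mu(V). \qedhere
$$
\end{proof}

\begin{cor}\label{fermat}
Let $N$ be a product of an odd number of distinct primes. There is a primitive strongly $s$-regular lattice $L$ with $dL\in3\q^{\times2}$ and $N(L)=N$ if and only if every odd prime factor of $N$ is a Fermat prime. Hence such lattices lie on infinitely many non-isometric spaces if and only if there are infinitely many Fermat primes.
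\end{cor}

\begin{proof}
Here $K=\q(\sqrt{-3})$, so $24h_K/w_K=4$, and $\mu(V)$ is $\varphi(N)$ or $4\varphi(N)$. By Theorem \ref{squares}(ii), it is necessary that $\varphi(N)$ be a power of two. Conversely, neither $2$ nor any Fermat prime splits in $K$. So, if $\varphi(N)$ is a power of two, then $K$ embeds in $\cb$. The space of elements of trace zero in $\cb$, with $Q=\frac13\nrd$, then represents one and has $\delta=3$, and Theorem \ref{squares}(i) applies. For the last assertion, note that $\delta$ and $N$ determine $V$.
\end{proof}

\begin{cor}
For every Mersenne prime $p\ge7$, the space $\langle1,3,3p\rangle$ carries infinitely many classes of primitive strongly $s$-regular lattices.
\end{cor}

\begin{proof}
Since $p\equiv1\pmod3$, the space is anisotropic at $3$ and isotropic at $p$. It is then isotropic at $2$, by Hilbert reciprocity. So $N=3$, $\delta=p$, and $\mu(V)=2(p+1)$ is a power of two.
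\end{proof}

\begin{rmk}
For square discriminants, Theorem \ref{squares} leaves exactly four spaces, namely those with $N=2,3,7$ and $42$. In general the class number cannot be removed from part (ii). The form $x^2+2y^2+23z^2+zx$ is strongly $s$-regular by \cite[Table 2]{ko2}, and it has $N=\delta=182$, $\mu(V)=72$ and $h_K=12$.
\end{rmk}

\end{document}
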